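\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\LARGE\bf Landau Levels Do Not Survive\\[2mm] Random Perturbations of Variable Sign}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Landau Hamiltonian with a bounded alloy-type random potential almost surely has no eigenvalue at any prescribed energy, and in particular none at the Landau levels. Equivalently, its integrated density of states is continuous on the whole real line. The single-site potential may change sign freely, and the law of the couplings is arbitrary as long as its support contains three points. For Bernoulli couplings, and for other independent local disorder such as random displacements, we reach the same conclusion under a sign condition on one half-plane only.
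\end{abstract}

{\bf AMS 2020 Mathematics Subject Classification:} 35J10, 47B80, 81Q10, 82B44

{\bf Keywords:} random Landau Hamiltonians, integrated density of states, potentials of variable sign, singular distributions

\section{Introduction. Main results}

The subject of this paper is the effect of independent disorder on the Landau levels, the infinitely degenerate eigenvalues of the planar Schr\"odinger operator with constant magnetic field. Klopp and Raikov \cite{KR} proved that a potential of constant sign, bounded away from zero on a disc and smaller than the spacing of the levels, removes all the levels from the point spectrum. They also constructed potentials of variable sign under which a level keeps its infinite multiplicity. Theorem~\ref{th1} shows that for random alloy-type potentials neither the sign nor the size matters, provided the couplings take at least three values. Theorem~\ref{th2} treats couplings with two values, and disorder which is not of alloy type.

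Let $b>0$, and put
$$
\pi_1:=-i\partial_1+\tfrac b2x_2,\qquad \pi_2:=-i\partial_2-\tfrac b2x_1,\qquad a:=\pi_1+i\pi_2 .
$$
The spectrum of $H_0:=a^*a=\pi_1^2+\pi_2^2-b$ in $L^2(\R^2)$ consists of the Landau levels $2bq$, $q=0,1,2,\dots$. We write $B_t(p)$ for the open disc of radius $t$ centred at $p$, and $B_t:=B_t(0)$. Consider
\begin{equation}\label{model}
H:=H_0+V,\qquad V(x):=V_{\rm bg}(x)+\sum_{j\in\Z^2}v_j(x-j).
\end{equation}
Here the $v_j$ are independent, identically distributed (i.i.d.) real random functions, jointly measurable, uniformly bounded, and vanishing outside a fixed disc $B_{r_0}$, $r_0\ge2$. The background $V_{\rm bg}$ is any uniformly bounded $\Z^2$-stationary real random field independent of the $v_j$. For instance, it may be zero or periodic. The density of states is the locally finite measure
$$
\nu(I):=\E\Tr\big(\one_{[0,1)^2}\one_I(H)\one_{[0,1)^2}\big),
$$
and $N(E):=\nu((-\infty,E])$ is the integrated density of states (see e.g. \cite{HLMW}). By stationarity, $N$ is continuous at $E$ if and only if
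\begin{equation}\label{goal}
\Ker(H-E)=\{0\}\quad\text{almost surely}.
\end{equation}

\begin{theorem}\label{th1}
Let $v_j=\omega_ju$, where $u\in L^\infty(\R^2;\R)$ has compact support and satisfies
\begin{equation}\label{disc}
u\ge c\quad\text{on some disc } D,\ \text{for some } c>0 .
\end{equation}
Let the $\omega_j$ be bounded i.i.d. random variables whose law has at least three points in its support. Then \eqref{goal} holds for every $E\in\R$. Thus $N$ is continuous on $\R$, and almost surely no Landau level is an eigenvalue of $H$.
\end{theorem}

\noindent Section 2 is devoted to the proof. Nothing is assumed about the sign of $u$ outside $D$. Since $(u,\omega_j)$ can be replaced by $(-u,-\omega_j)$, the theorem covers every non-zero piecewise continuous $u$, including the potentials of \cite[Theorem 2]{KR} which preserve a Landau level. There is no restriction on $b$ or on the strength of the disorder.

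Without magnetic field, Bourgain and Klein \cite{BKl} proved that the density of states of \emph{every} bounded potential in the plane is log-H\"older continuous. For $b>0$ no such deterministic statement is true. Apart from constants, there are smooth periodic potentials which preserve a Landau level, as Danilov has shown \cite{D}, although generic periodic potentials have no eigenvalues at rational flux \cite{K}. Nor is independent disorder sufficient in itself. Landau levels survive random point interactions of small density \cite{DMP}, and the lowest one survives random magnetic perturbations of the Pauli operator, by the argument of \cite{AC}.

The earlier continuity results for random Landau Hamiltonians come from Wegner estimates. Combes, Hislop, Klopp and Raikov \cite{CHKR} and Combes, Hislop and Klopp \cite{CHK} reached all energies for $u\ge0$; see also \cite{PT}. Their bounds involve the modulus of continuity of the law, and give no continuity when the law has an atom. For $u$ of variable sign and laws with a regular density, Hislop and Klopp \cite{HK} obtained Wegner estimates in spectral gaps of the unperturbed operator, hence away from the Landau levels. Estimates at all energies are available for special shapes of $u$, see \cite{V}. For singular laws, Germinet and Klein \cite{GK} list the magnetic field and an indefinite sign as two separate obstacles to the method of Bourgain and Kenig \cite{BKe}. To our knowledge, Theorem~\ref{th1} is new at the Landau levels even for uniformly distributed couplings. It also supplies, for these models, the continuity of $N$ which is a hypothesis in the theorem of \cite{GKS} on the continuity of the Hall conductance.

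The second result does not use the linear dependence of $V$ on coupling constants.

\begin{theorem}\label{th2}
Let $v,v'$ be independent copies of $v_0$. Assume that there are an open half-plane $\cH$, a disc $D\subset\cH$ and a constant $c>0$ such that, with positive probability,
\begin{equation}\label{half}
v'-v\ge c\,\one_D\quad\text{on }\cH .
\end{equation}
Then \eqref{goal} holds for every $E\in\R$.
\end{theorem}

\noindent This is proved in Section 3. Here are two applications.

(a) Let $v_j=\omega_ju$ with any non-degenerate bounded law, Bernoulli included. Then \eqref{half} holds if $u$ or $-u$ is at least $c\one_D$ on a half-plane containing $D$. For continuous $u$ this means just that \emph{the sets $\{u>0\}$ and $\{u<0\}$ have different closed convex hulls}.

(b) Let $v_j=u(\cdot-\xi_j)$, with $u\ge0$ continuous and non-zero, and with bounded i.i.d. displacements $\xi_j$ of any non-degenerate law. Take two points $\xi\ne\xi'$ in the support of the law. A suitable half-plane with inner normal $\xi'-\xi$ meets $\{u(\cdot-\xi')>0\}$ and is at positive distance from the support of $u(\cdot-\xi)$. This persists near $\xi,\xi'$, and gives \eqref{half}.

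Among the bounded alloy-type models with continuous $u$, the one case we leave open is that of a two-point law with equal convex hulls. We obtain no explicit modulus of continuity, and we do not treat unbounded potentials.

The proofs run as follows. An atom of $\nu$ at $E$ is surrounded by a punctured interval of very small mass. If $W$ is a sparse change of $V$ which preserves its law, then on most of the eigenspace the first and second orders of perturbation theory in $W$ must cancel. On most of the eigenspace the second order also has a definite sign, whatever the sign of $W$ (Lemma~\ref{l1}). Three values of the coupling let us use both $W$ and a negative multiple of $W$, and this leads to a contradiction. With two values, the cancellation forbids eigenfunctions to grow fast across $\cH$, and we turn this into a gain in a Carleman estimate. The idea of prescribing many zeros by counting dimensions, against a unique continuation bound, comes from \cite{BKl}. Weights with many logarithmic poles go back to Donnelly and Fefferman \cite{DF}. Lemma~\ref{l3} plays the part of Sperner's lemma in \cite{BKe}.

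\section{Proof of Theorem \ref{th1}}

Both theorems are proved by contradiction. From now on we fix $E$ such that
$$
\rho:=\nu(\{E\})>0,
$$
and put $I_\delta:=\{t:0<|t-E|\le\delta\}$. Then $\nu(I_\delta)\to0$ as $\delta\to0$. Let $M$ be a deterministic bound for $|V|$, and set
$$
\Lambda:=6M+1,\qquad G_0:=(H_0+\Lambda)^{-1},\qquad 4\beta:=b+1+2(1+M+|E|)^2 .
$$
We write $\|f\|_X$ for the norm in $L^2(X)$. Constants $C$ never depend on the realization of the potential, nor on the large integers $R,m,m'$ introduced below. Lemmas \ref{l1}--\ref{l3} concern the general model \eqref{model}, and will serve again in Section 3.

We measure subspaces by their dimension per unit area (see e.g. \cite{LPV}). Let $R$ be a positive integer and $Q:=[-R/2,R/2)^2$. Our probability spaces carry a measure preserving action $\tau_g$, $g\in R\Z^2$. A measurable family of operators is \emph{covariant} if $A_{\tau_g\omega}=\Theta_gA_\omega\Theta_g^*$, where $\Theta_g$ are the magnetic translations. The same word is used for potentials and for closed subspaces. For covariant $A\ge0$ put
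$$
\cT(A):=R^{-2}\,\E\Tr(\one_QA\one_Q).
$$
For bounded covariant $A$ we have $\cT(A^*A)=\cT(AA^*)$, since by stationarity both sides equal $R^{-2}\sum_g\E\|\one_{Q+g}A\one_Q\|^2_{\rm HS}$. The dimension $d(F)$ of a covariant subspace $F$ is $\cT(P_F)$, where $P_F$ is the orthogonal projection onto $F$. By the polar decomposition, $(\Ker A)^\perp$ and $\overline{\Ran A}$ have equal dimension. Applying this to $AP_F$ we get
\begin{equation}\label{rank}
d(F\cap\Ker A)\ge d(F)-d(\overline{\Ran A}).
\end{equation}
In particular, codimensions are subadditive under intersection. If $d(F)>0$, then $F\ne\{0\}$ with positive probability. If a covariant potential has the law of $V$, the spectral subspace of the corresponding operator for a bounded set $I$ has dimension $\nu(I)$.

\begin{lemma}\label{l1}
Let $S\ge2$, $\delta>0$ and $R\ge2S+4$. Let $V$ and $V'$ be covariant potentials, both having the law of the potential in \eqref{model}, such that $W:=V'-V$ vanishes outside $B_S+R\Z^2$. Then $\Ker(H_0+V-E)$ has a covariant subspace of codimension at most $\nu(I_\delta)+C_{S,\delta}R^{-2}$, all of whose elements satisfy
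\begin{equation}\label{pos}
\tfrac12\langle G_0W\psi,W\psi\rangle\le\langle W\psi,\psi\rangle\le\tfrac32\langle G_0W\psi,W\psi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Put $H':=H_0+V'$ and $G:=(H'-E)^{-1}\one_{\{|H'-E|>\delta\}}$. For $\psi\in\Ker(H_0+V-E)$ we have $(H'-E)\psi=W\psi$. Impose the condition $\one_{I_\delta}(H')\psi=0$. By \eqref{rank} this costs at most $\nu(I_\delta)$ in dimension. The spectral theorem for $H'$ then gives
\begin{equation}\label{second}
\langle W\psi,\psi\rangle=\langle GW\psi,W\psi\rangle .
\end{equation}

Next we compare $G$ with $G_0$. Let $G':=(H'+\Lambda)^{-1}$. Then $G=G'+G'h(H')G'$, where
$$
h(t)=\frac{(t+\Lambda)(E+\Lambda)}{t-E}\ \text{ if }|t-E|>\delta,\qquad h(t)=-(t+\Lambda)\ \text{ otherwise}.
$$
The function $h$ is bounded, and $G'=G_0(1-V'G')=(1-G'V')G_0$. Hence $G=G_0+G_0XG_0$ with $\|X\|\le C_\delta$. By \eqref{second}, the inequalities \eqref{pos} hold as soon as
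\begin{equation}\label{need}
\|G_0W\psi\|^2\le\varepsilon\|G_0^{1/2}W\psi\|^2,\qquad \varepsilon:=(2C_\delta)^{-1}.
\end{equation}

Let $\eta$ be the $R\Z^2$-periodic extension of a fixed smooth real function supported in $B_{S+1}$ and equal to $1$ on $B_S$. Let $Y$ be the adjoint of the bounded operator $G_0^{-1/2}\eta G_0$. Since $\eta W=W$, we have $G_0W\psi=YG_0^{1/2}W\psi$. The IMS localization formula gives
$$
YY^*=G_0\eta(H_0+\Lambda)\eta G_0=\tfrac12(G_0\eta^2+\eta^2G_0)+G_0|\nabla\eta|^2G_0 .
$$
The kernel of $G_0^2$ has the finite constant value $\frac b{2\pi}\sum_q(2bq+\Lambda)^{-2}$ on the diagonal, and $\eta$ is supported in a set of density $O(S^2R^{-2})$. Therefore
$$
\cT\big((Y^*Y)^2\big)=\cT\big((YY^*)^2\big)\le C_SR^{-2}.
$$
So the range of $\Pi:=\one_{(\varepsilon,\infty)}(Y^*Y)$ has dimension at most $C_S\varepsilon^{-2}R^{-2}$. The additional condition $\Pi G_0^{1/2}W\psi=0$ implies \eqref{need}, and \eqref{rank} completes the proof.
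\end{proof}

The next lemma is deterministic. Let $|V|\le M$, $\psi\in\Ker(H_0+V-E)$, and $U:=(\psi,a\psi)$. Then $\|U\|\le C\|\psi\|$. By elliptic regularity and magnetic translation invariance, $U$ is locally H\"older continuous and $|U(x)|\le C\|\psi\|_{B_1(x)}$. Identify $\R^2$ with $\mathbb C$. We say that \emph{$U$ has $m$ zeros around $p$} if $U(p+\zeta)=0$ whenever $\zeta^m=1$; for $m=0$ this is no condition. These are $2m$ continuous linear conditions on $\psi$.

Suppose we prescribe in a covariant way a bounded number $m_g$ of zeros around a point near each $g\in R\Z^2$. This lowers the dimension of a covariant space of eigenfunctions by at most
\begin{equation}\label{cost}
2R^{-2}\,\E\, m_0 .
\end{equation}
Indeed, apply \eqref{rank} to the operator which uses the $2m_g$ values in question as coefficients of orthonormal functions supported in $Q+g$.

\begin{lemma}\label{l2}
Let $R\ge4$, and let $U$ have $m\ge0$ zeros around $p$. Put $P(y):=y^m-1$ if $m\ge1$, and $P:=1$ if $m=0$. Let $w\in W^{2,\infty}_{\rm loc}$ be subharmonic, and
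$$
F(y):=e^{\beta|y|^2-w(y)}\,|U(p+y)|\,/\,|P(y)| .
$$
Then
\begin{equation}\label{carl}
\int_{B_{8R}}F^2\le\int_{B_{9R}}F^2\,\Delta w+\int_{B_{9R}\setminus B_{8R}}F^2 .
\end{equation}
\end{lemma}

\begin{proof}
By a magnetic translation we may take $p=0$. For real $\varphi\in W^{2,\infty}_{\rm loc}$ we have $e^\varphi ae^{-\varphi}=X_1+iX_2$, where $X_1=\pi_1-\partial_2\varphi$ and $X_2=\pi_2+\partial_1\varphi$ are symmetric, and $i[X_1,X_2]=\Delta\varphi-b$. For $a^*$ the same computation gives $\Delta\varphi+b$. Thus, for compactly supported $f\in H^1$,
\begin{equation}\label{horm}
\int(\Delta\varphi-b)e^{2\varphi}|f|^2\le\min\big(\|e^\varphi af\|^2,\ \|e^\varphi a^*f\|^2\big).
\end{equation}
Put $f_1:=\psi/P$ and $f_2:=a\psi/\overline P$. The operator $a$ commutes with holomorphic functions, and $a^*$ with antiholomorphic ones. So, away from the zeros of $P$,
$$
af_1=(\overline P/P)f_2,\qquad a^*f_2=(E-V)(P/\overline P)f_1 .
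$$
Near a zero $\zeta$ of $P$ both functions are $O(|y-\zeta|^{\alpha-1})$ with $\alpha>0$. Hence they are locally square integrable, the equations hold in the sense of distributions on $\R^2$, and $f_1,f_2\in H^1_{\rm loc}$ by ellipticity.

Take a cut-off $0\le\chi\le1$ supported in $B_{9R}$, equal to $1$ on $B_{8R}$, with $|\nabla\chi|\le1/2$. Apply \eqref{horm} with $\varphi=\beta|y|^2-w$ to $\chi f_1$ and $\chi f_2$, and add. Since $e^{2\varphi}(|f_1|^2+|f_2|^2)=F^2$, we obtain
$$
\int(4\beta-b-\Delta w)\chi^2F^2\le2(1+M+|E|)^2\int\chi^2F^2+2\int|\nabla\chi|^2F^2 .
$$
By the choice of $\beta$ this implies \eqref{carl}.
\end{proof}

We record two special cases. First take $w=0$. If $U$ has $m\ge1$ zeros around $p$, then
\begin{equation}\label{small}
\|U\|^2_{B_t(p)}\le16\,e^{162\beta R^2}\Big(\frac t{8R}\Big)^{2m}\|U\|^2_{B_{9R}(p)},\qquad 2\le t\le2R .
\end{equation}

For the second case, let $D\subset B_{r_0}$ be the disc from \eqref{disc} or \eqref{half}, and let $y_0$ be its centre. Let $D'$ and $D''$ be the concentric discs with one half and one quarter of its radius. Caccioppoli's inequality gives
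\begin{equation}\label{cacc}
\|U\|_{p+D''}\le C\|\psi\|_{p+D'} .
\end{equation}
Put
$$
\ell(y):=c_0+\frac1{|D''|}\int_{D''}\log|y-y'|\,dy',
$$
where $c_0\ge0$ is so large that $\ell\ge0$. Then $\ell\in W^{2,\infty}_{\rm loc}$ and $\Delta\ell=2\pi|D''|^{-1}\one_{D''}$. Outside $D''$ we have $\ell=c_0+\log|y-y_0|$. For large $R$,
$$
\ell\le c_0+\log3R\le2\log R\ \text{ on }B_{2R},\qquad \ell\ge c_0+\log7R\ \text{ outside }B_{8R}.
$$
Use Lemma \ref{l2} with no zeros and $w=m\ell$. As $(3/7)^2<1/e$, we find for all large $R$, all $m\ge1$ and all $p$ that
\begin{equation}\label{ucp}
\|\psi\|^2_{B_{2R}(p)}\le e^{162\beta R^2-m}\|U\|^2_{B_{9R}(p)}+CmR^{4m}\|\psi\|^2_{p+D'} .
\end{equation}
Letting $m\to\infty$, we see in particular that $\psi=0$ if $\psi$ vanishes on a translate of $D$.

The last lemma produces changes of the potential which preserve its law exactly, and which have a prescribed form near most points of $R\Z^2$.

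\begin{lemma}\label{l3}
Let $J\subset\Z^2$ be finite. Let $\xi^k=(\xi^k_j)_{j\in J}$, $k=0,\dots,n$, be random families of functions defined on one probability space. Assume that the law of each $\xi^k$ has a bounded density with respect to the law of $(v_j)_{j\in J}$. Then for every $\kappa>0$ there is $S\ge2$ with the following property. For every integer $R\ge2S+4$ there exist covariant potentials $V^0,\dots,V^n$, each having the law of $V$, and a covariant division of the points of $R\Z^2$ into \emph{regular} and \emph{exceptional} ones, such that:

(i) $V^k-V^0$ vanishes outside $B_S+R\Z^2$;

(ii) each $g\in R\Z^2$ is exceptional with probability at most $\kappa$;

(iii) for regular $g$ there is a covariantly chosen point $p_g\in B_S(g)$ such that $p_g+J+B_{r_0}\subset B_S(g)$ and, for a sample of $(\xi^0,\dots,\xi^n)$ depending on $g$,
$$
V^k-V^0=\sum_{j\in J}(\xi^k_j-\xi^0_j)(\cdot-p_g-j)\quad\text{on }B_S(g),\qquad k=1,\dots,n .
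$$
\end{lemma}

\begin{proof}
Take $L$ disjoint lattice translates $J+q_1,\dots,J+q_L$, and let $J^*$ be their union. Draw independently the family $(v_j)_{j\in J^*}$, an index $l$ uniform in $\{1,\dots,L\}$, and a sample of $(\xi^0,\dots,\xi^n)$. Let $\zeta^k$ be obtained from $(v_j)_{j\in J^*}$ by overwriting the block $J+q_l$ with $\xi^k$.

With respect to the i.i.d. law on $J^*$, the density of $\zeta^k$ is the average of $L$ independent bounded variables of mean one. So the two laws are $O(L^{-1/2})$ apart in total variation. By maximal coupling, on a larger probability space there are families $\tilde\zeta^k$ having exactly the i.i.d. law, such that $\tilde\zeta^k=\zeta^k$ for all $k$ with probability $1-O(L^{-1/2})$. Fix $L$ so that this probability is at least $1-\kappa$. Then fix $S$ so that $B_S$ contains $J^*+B_{r_0}$ and all the $q_l$.

Repeat the construction independently for each $g\in R\Z^2$. To build $V^k$, use the corresponding $\tilde\zeta^k$ on $g+J^*$. At all other sites use i.i.d. samples common to all $k$, and use a common background. Call $g$ regular if its coupling succeeds for all $k$, and put $p_g:=g+q_l$.
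\end{proof}

We shall neutralize the exceptional points by prescribing zeros there. Let $\|\psi\|=1$, and let $U$ have $m'\ge200\beta R^2$ zeros around every exceptional point. The discs $B_{9R}(g)$ have bounded overlap. Summing \eqref{small} with $t=2R$ and with $t=S$, we get for large $R$
\begin{equation}\label{exc}
\sum_{g\ \rm exc}\|\psi\|^2_{B_{2R}(g)}\le Ce^{-m'},\qquad
\cE:=\sum_{g\ \rm exc}\|\psi\|^2_{B_S(g)}\le R^{-m'} .
\end{equation}
The discs $B_{2R}(g)$ with $g$ exceptional and $B_{2R}(p_g)$ with $g$ regular cover the plane. Hence
\begin{equation}\label{cover}
\sum_{g\ \rm reg}\|\psi\|^2_{B_{2R}(p_g)}\ge\tfrac12\qquad\text{for large }R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mu$ be the law of $\omega_0$, and $u_j:=u(\cdot-j)$. Either $\mu$ has a non-zero continuous part, or it has at least three atoms.

\emph{Case 1: $\mu$ has a non-zero continuous part.} Fix $j$, the background, and all couplings except $t=\omega_j$. Let $P_t$ be the projection onto $\Ker(H-E)$. For $t'\ne t$ the two eigenvalue equations give $P_{t'}u_jP_t=0$.

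The projections form a second countable metrizable space in the strong topology. Only for countably many $t$ can a basic open set contain $P_t$ and no $P_{t'}$ with $t'\ne t$. For every other $t$, the projection $P_t$ is a strong limit of projections $P_{t'}$ with $t'\neq t$, whence $P_tu_jP_t=0$. By Fubini's theorem, almost surely
\begin{equation}\label{iso}
\langle u_j\psi,\psi\rangle=0\quad\text{if }\psi\in\Ker(H-E)\text{ and }\omega_j\text{ is not an atom of }\mu .
\end{equation}

For each $j\in R\Z^2$ such that $\omega_j$ is not an atom, replace $\omega_j$ by an independent sample $\omega_j'$ of the normalized continuous part of $\mu$. Keep all the other couplings. The new potential $V'$ has the law of $V$, and Lemma \ref{l1} applies with $S=r_0$. Choosing $\delta$ small and then $R$ large, we obtain a subspace of $\Ker(H-E)$ of positive dimension on which \eqref{pos} holds.

For $\psi$ in this subspace, \eqref{iso} gives $\langle W\psi,\psi\rangle=0$, so $W\psi=0$ by \eqref{pos}. Almost surely $\omega_j'\ne\omega_j$ for some $j\in R\Z^2$. Thus $\psi$ vanishes on $j+D$, and $\psi=0$ by \eqref{ucp}. This contradicts the positivity of the dimension.

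\emph{Case 2: $\mu$ has atoms $t_2<t_0<t_1$.} Apply Lemma \ref{l3} with $J=\{0\}$, $\xi^k_0=t_ku$ for $k=0,1,2$, and $\kappa=\rho/(16000\beta)$. This fixes $S$. Choose $\delta$ with $\nu(I_\delta)\le\rho/8$, and put
$$
W_k:=V^k-V^0,\qquad m:=\lceil200\beta R^2\rceil,\qquad m':=10m .
$$
On $\psi\in\Ker(H_0+V^0-E)$ impose the conditions of Lemma \ref{l1} for $W_1$ and for $W_2$, and $m'$ zeros around each exceptional point. By \eqref{cost}, the total codimension is at most $\rho/4+\rho/4+o(1)$ as $R\to\infty$. So, for every large $R$, some realization has such a $\psi$ with $\|\psi\|=1$.

For regular $g$ we have $W_k=(t_k-t_0)u(\cdot-p_g)$ on $B_S(g)$. Consequently the bounded function
$$
\frac{W_1}{t_1-t_0}+\frac{W_2}{t_0-t_2}
$$
vanishes outside the exceptional discs $B_S(g)$. Both denominators are positive. Adding the left-hand inequalities in \eqref{pos} with these weights, we get
$$
\|G_0^{1/2}W_1\psi\|^2\le C\cE .
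$$
Fix a smooth $\chi_0\ge0$ supported in $D$ and equal to $1$ on $D'$, and let $\chi:=\sum_{g\ \rm reg}\chi_0(\cdot-p_g)$. Then $\|G_0^{-1/2}\chi\psi\|\le C$. By \eqref{disc} and \eqref{exc},
$$
\sum_{g\ \rm reg}\|\psi\|^2_{p_g+D'}\le C\langle W_1\psi,\chi\psi\rangle\le C\cE^{1/2}\le CR^{-5m}.
$$
Summing \eqref{ucp} over the points $p_g$, we find
$$
\sum_{g\ \rm reg}\|\psi\|^2_{B_{2R}(p_g)}\le Ce^{-38\beta R^2}+CmR^{-m}.
$$
For large $R$ this contradicts \eqref{cover}.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We keep the notation of Section 2. Shrink $D$ so that its closure lies in $\cH$. Put $\cN:=B_{r_0}\setminus\cH$, and let $\theta$ be the inner unit normal of $\cH$. There is $\gamma_0>0$ such that
\begin{equation}\label{sep}
(y-y')\cdot\theta\ge\gamma_0,\qquad y\in D,\ y'\in\cN .
\end{equation}
We need a weight which is larger on $j+D$ than on $j+\cN$ at certain sites $j$, and whose Laplacian has a large mass on these same discs $j+D$.

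\begin{lemma}\label{l4}
For every $A_0$ there exist a finite set $J\subset\Z^2$, numbers $\alpha_j>0$, $j\in J$, and $\gamma>0$ such that $A:=1+\sum_j\alpha_j\ge A_0$, the discs $B_{r_0}(j)$, $j\in J$, do not meet $B_2$, and the function
$$
\phi(y):=\log|y|+\sum_{j\in J}\alpha_j\,\ell(y-j)
$$
satisfies
\begin{equation}\label{gap}
\phi(j+y)\ge\phi(j+y')+\gamma,\qquad j\in J,\ y\in D,\ y'\in\cN .
\end{equation}
\end{lemma}

\begin{proof}
Let $j_k$ be a lattice point nearest to $3k\theta$. These points are distinct. Take
$$
J:=\{j_k:k_0\le k\le k_1\},\qquad \alpha_{j_k}:=\frac{\varepsilon}{k\log k}.
$$
Let $z:=y-y'$ with $y\in D$, $y'\in\cN$, so that $z\cdot\theta\ge\gamma_0$ and $|z|\le2r_0$. Let $x\in B_{r_0}(j_k)$. We estimate $z\cdot\nabla\phi(x)$, with constants independent of $k,k_0,k_1,\varepsilon$.

Since $x=3k\theta+O(1)$, for large $k_0$ the term $\log|x|$ contributes
$$
\frac{z\cdot x}{|x|^2}\ge\frac{\gamma_0}{4k}.
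$$
If $l\le k/2$, then $x-j_l-y_0=3(k-l)\theta+O(1)$. For large $k_0$ this gives $z\cdot\nabla\ell(x-j_l)\ge0$. For the remaining $l$ we use $|\nabla\ell(y)|\le C(1+|y|)^{-1}$. Their total contribution is at most
$$
\sum_{l>k/2}\frac{C\varepsilon}{l\log l\,(1+|k-l|)}
\le\frac{C\varepsilon}{k\log k}\sum_{|l-k|\le k}\frac1{1+|k-l|}+\sum_{l>2k}\frac{C\varepsilon}{l^2}
\le\frac{C\varepsilon}{k}
$$
in absolute value. Fix $k_0$ large and $\varepsilon$ small. Then $z\cdot\nabla\phi\ge\gamma_0/(8k)$ on $B_{r_0}(j_k)$. Integrating along the segment from $j_k+y'$ to $j_k+y$, we obtain \eqref{gap} with $\gamma=\gamma_0/(8k_1)$. Finally, $\sum1/(k\log k)$ diverges, so $A\ge A_0$ for $k_1$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Choice of the parameters.} Apply Lemma \ref{l4} with $A_0=2000\beta/\rho$. Let $(v_j,v_j')$, $j\in J$, be independent copies of the pair $(v,v')$ conditioned on the event \eqref{half}. Put $\xi^0:=(v_j)_{j\in J}$. For $i\in J$, let $\xi^i$ be obtained from $\xi^0$ by replacing $v_i$ with $v_i'$. The event \eqref{half} has positive probability, so all these families have bounded densities.

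Apply Lemma \ref{l3} with $\kappa=1/\lceil5A\rceil$. This fixes $S$, and gives potentials $V^0$ and $V^i$, $i\in J$. Choose $\delta$ with $|J|\,\nu(I_\delta)\le\rho/5$, and put
$$
W_i:=V^i-V^0,\qquad m:=\lceil\rho R^2/10\rceil,\qquad m':=\lceil5A\rceil m .
$$
Note that $m'\ge Am\ge200\beta R^2$. On $\psi\in\Ker(H_0+V^0-E)$ impose
\begin{itemize}
\item the conditions of Lemma \ref{l1} for each $W_i$, $i\in J$;
\item $m$ zeros around $p_g$ for each regular $g$;
\item $m'$ zeros around each exceptional $g$.
\end{itemize}
By Lemma \ref{l1} and \eqref{cost}, each of the three groups costs at most $\rho/5+o(1)$ as $R\to\infty$. So, for every large $R$, some realization has such a $\psi$ with $\|\psi\|=1$, and \eqref{exc}, \eqref{cover} hold for it.

\emph{A one-sided inequality.} We have $\|G_0\|\le1/\Lambda$ and $|W_i|\le2M\le\Lambda/3$. The right-hand inequality in \eqref{pos} therefore gives
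$$
\int W_i|\psi|^2\le\frac3{2\Lambda}\int W_i^2|\psi|^2\le\frac12\int|W_i|\,|\psi|^2 .
$$
In terms of positive and negative parts, $\int(W_i)_+|\psi|^2\le3\int(W_i)_-|\psi|^2$. Let $g$ be regular. By \eqref{half}, $W_i\ge c$ on $p_g+i+D$, and within $B_S(g)$ the function $W_i$ can be negative only on $p_g+i+\cN$. Hence
\begin{equation}\label{oneside}
\sum_{g\ \rm reg}\|\psi\|^2_{p_g+i+D}\le C\sum_{g\ \rm reg}\|\psi\|^2_{p_g+i+\cN}+C\cE,\qquad i\in J .
\end{equation}

\emph{The Carleman estimate.} We use Lemma \ref{l2} at each point $p_g$, with
$$
w:=m\sum_{j\in J}\alpha_j\ell(\cdot-j).
$$
Put $\Phi:=w+\log|P|$, and let $F_g(y)=e^{\beta|y|^2-\Phi(y)}|U(p_g+y)|$ be the corresponding function $F$. Outside $B_2$ we have $|\Phi-m\phi|\le\log2$ and $\phi\ge0$. Set
$$
\mathcal I:=\sum_{g\ \rm reg}\int_{B_{8R}}F_g^2,\qquad
\mathcal O:=\sum_{g\ \rm reg}\int F_g^2\,\Delta w,\qquad
\mathcal B:=\sum_{g\ \rm reg}\int_{B_{9R}\setminus B_{8R}}F_g^2 .
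$$
The sums $\mathcal O$ and $\mathcal B$ are finite, since they involve only bounded sets outside $B_2$ and $U\in L^2$. By \eqref{carl}, $\mathcal I\le\mathcal O+\mathcal B$. In particular $\mathcal I$ is finite.

Now $\Delta w\le Cm\sum_{i\in J}\one_{i+D''}$, and the factor $e^{\beta|y|^2}$ is bounded by a constant on $J+B_{r_0}$. Put $\phi_i:=\inf_{i+D}\phi\ge0$. Using \eqref{cacc} and then \eqref{oneside}, we get
\begin{align*}
\mathcal O&\le Cm\sum_{i\in J}e^{-2m\phi_i}\sum_{g\ \rm reg}\|\psi\|^2_{p_g+i+D}\\
&\le Cm\sum_{i\in J}e^{-2m\phi_i}\sum_{g\ \rm reg}\|\psi\|^2_{p_g+i+\cN}+Cm\,\cE .
\end{align*}
By \eqref{gap}, $\phi\le\phi_i-\gamma$ on $i+\cN$. The first term on the right is therefore at most $Cme^{-2\gamma m}\mathcal I$. For large $R$ this is at most $\mathcal I/2$, and we conclude that
\begin{equation}\label{absorb}
\mathcal I\le2\mathcal B+Cm\,\cE .
\end{equation}

It remains to remove the weight. Put $\Phi_0:=m\big(A\log3R+c_0(A-1)\big)$. For large $R$ we have $\Phi_0\le2Am\log R$ and
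$$
\Phi\le\Phi_0+\log2\ \text{ on }B_{2R},\qquad
\Phi\ge\Phi_0+Am\log\tfrac73-\log2\ \text{ outside }B_{8R}.
$$
The discs $B_{9R}(p_g)$ have bounded overlap, and $\|U\|\le C$. So \eqref{absorb} and \eqref{exc} yield
\begin{align*}
\sum_{g\ \rm reg}\|\psi\|^2_{B_{2R}(p_g)}\le4e^{2\Phi_0}\mathcal I
&\le Ce^{162\beta R^2-Am}+CmR^{4Am-m'}\\
&\le Ce^{-38\beta R^2}+CmR^{-Am}.
\end{align*}
The right-hand side tends to zero as $R\to\infty$, which contradicts \eqref{cover}. Hence $\nu(\{E\})=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} Y. Aharonov, A. Casher, \emph{Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field}, Phys. Rev. A {\bf 19} (1979), 2461--2462.

\bibitem{BKe} J. Bourgain, C. E. Kenig, \emph{On localization in the continuous Anderson--Bernoulli model in higher dimension}, Invent. Math. {\bf 161} (2005), 389--426.

\bibitem{BKl} J. Bourgain, A. Klein, \emph{Bounds on the density of states for Schr\"odinger operators}, Invent. Math. {\bf 194} (2013), 41--72.

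\bibitem{CHK} J.-M. Combes, P. D. Hislop, F. Klopp, \emph{An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators}, Duke Math. J. {\bf 140} (2007), 469--498.

\bibitem{CHKR} J.-M. Combes, P. D. Hislop, F. Klopp, G. Raikov, \emph{Global continuity of the integrated density of states for random Landau Hamiltonians}, Comm. Partial Differential Equations {\bf 29} (2004), 1187--1213.

\bibitem{D} L. I. Danilov, \emph{On eigenvalues of the Landau Hamiltonian with a periodic electric potential}, arXiv:2601.07495.

\bibitem{DF} H. Donnelly, C. Fefferman, \emph{Nodal sets for eigenfunctions of the Laplacian on surfaces}, J. Amer. Math. Soc. {\bf 3} (1990), 333--353.

\bibitem{DMP} T. C. Dorlas, N. Macris, J. V. Pul\'e, \emph{Characterization of the spectrum of the Landau Hamiltonian with delta impurities}, Comm. Math. Phys. {\bf 204} (1999), 367--396.

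\bibitem{GK} F. Germinet, A. Klein, \emph{A comprehensive proof of localization for continuous Anderson models with singular random potentials}, J. Eur. Math. Soc. {\bf 15} (2013), 53--143.

\bibitem{GKS} F. Germinet, A. Klein, J. H. Schenker, \emph{Quantization of the Hall conductance and delocalization in ergodic Landau Hamiltonians}, Rev. Math. Phys. {\bf 21} (2009), 1045--1080.

\bibitem{HK} P. D. Hislop, F. Klopp, \emph{The integrated density of states for some random operators with nonsign definite potentials}, J. Funct. Anal. {\bf 195} (2002), 12--47.

\bibitem{HLMW} T. Hupfer, H. Leschke, P. M\"uller, S. Warzel, \emph{Existence and uniqueness of the integrated density of states for Schr\"odinger operators with magnetic fields and unbounded random potentials}, Rev. Math. Phys. {\bf 13} (2001), 1547--1581.

\bibitem{K} F. Klopp, \emph{Absolute continuity of the spectrum of a Landau Hamiltonian perturbed by a generic periodic potential}, Math. Ann. {\bf 347} (2010), 675--687.

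\bibitem{KR} F. Klopp, G. Raikov, \emph{The fate of the Landau levels under perturbations of constant sign}, Int. Math. Res. Not. (2009), no. 24, 4726--4734; arXiv:0901.1957.

\bibitem{LPV} D. Lenz, N. Peyerimhoff, I. Veseli\'c, \emph{Groupoids, von Neumann algebras and the integrated density of states}, Math. Phys. Anal. Geom. {\bf 10} (2007), 1--41.

\bibitem{PT} P. Pfeiffer, M. T\"aufer, \emph{Magnetic Bernstein inequalities and spectral inequality on thick sets for the Landau operator}, arXiv:2309.14902.

\bibitem{V} I. Veseli\'c, \emph{Wegner estimates for sign-changing single site potentials}, Math. Phys. Anal. Geom. {\bf 13} (2010), 299--313.

\end{thebibliography}

\end{document}
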